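\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\pr}{\partial}
\newcommand{\nno}{\nonumber}
\newcommand{\cG}{{\cal G}}
\newcommand{\hG}{\hat{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\ind}{{\rm ind}\,}
\begin{document}
\title{Exact stability criterion for the Randall-Sundrum braneworld\\
with a Horndeski or beyond-Horndeski bulk scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Necessary and sufficient conditions are derived for the linear stability of flat,
fully back-reacted two-brane backgrounds with a monotonic bulk scalar of Horndeski or
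beyond-Horndeski type. Tachyon-like and Gauss-Bonnet actions are included, as are curvature
terms and scalars on the branes. When the local stability conditions hold, the number of
ghosts equals the number of zeros of one coefficient in the action, plus an explicit
contribution from each brane. Such zeros are what permits stable bounces in
beyond-Horndeski cosmology. Along an extra dimension each of them produces a tachyonic ghost.
It follows that, apart from degenerate cases, these theories have no stable smooth
compactification without branes, even with any number of additional first derivative scalars.
A tachyon-like bulk with no cosmological constant is found to have infinitely many ghosts,
and a stable version with the Planck-weak hierarchy is given together with a lower bound on its radion mass.
\end{abstract}
\maketitle

The large ratio of the Planck scale to the weak scale, and the tuning of the Higgs mass
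that comes with it, is a principal reason to look beyond the standard model. Randall and
Sundrum (RS) \cite{rs} traced this ratio to the warping of a five dimensional spacetime between two
branes on $S^1/Z_2$. Their model leaves the brane separation undetermined, and one of its
branes has negative tension. Goldberger and Wise \cite{gw} fixed the separation with a
bulk scalar, whose back-reaction was studied in \cite{back}. Maity, SenGupta and Sur
\cite{mss} argued from an integrated potential that a canonical scalar cannot stabilize
the back-reacted model, while a tachyon-like scalar can. Stability is however decided by the spectrum of
fluctuations. Criteria based on this spectrum were found by Lesgourgues and Sorbo
\cite{ls} for a canonical scalar and were extended to a Gauss-Bonnet term in \cite{kos}.
Olechowski \cite{ol}, who also criticized the use of integrated potentials, treated any
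Lagrangian depending on $\phi$ and $(\nabla\phi)^2$ and obtained conditions that are sufficient and, with
one exception, necessary. Later works deal with several canonical fields, intermediate branes and
bounds on the radion mass \cite{later}. In Einstein gravity the null energy
condition forces a negative tension brane \cite{gkl}, and smoothing this brane out with a
scalar of indefinite kinetic term produces ghosts \cite{np}.

Scalars with second derivatives in the action can violate the null energy condition
without any local instability. In cosmology, Horndeski theories \cite{horn} are still subject to
a no-go theorem for stable bounces \cite{nogo}, but beyond-Horndeski theories \cite{glpv} evade it
\cite{evade}. One might therefore expect the latter to give a stable warped
compactification with no negative tension brane, or with no branes at all.
In this paper we settle the linear stability problem for this whole class of actions. We count the unstable
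modes exactly, and show that the mechanism which works in cosmology always destabilizes an extra dimension.
We borrow the unitary gauge expansion from \cite{eft,glpv} and the monotonic function $\xi$ used below
from \cite{nogo,evade}. The quadratic action for a canonical scalar was diagonalized in \cite{kmp}.
To our knowledge the general splitting (\ref{split}), the counting formula (\ref{count}) and the
no-go result that follows it are new.

We begin with a background in which $\phi'\neq0$, a prime denoting the derivative along the extra coordinate $y$.
Choosing the surfaces of constant $y$ to be those of constant $\phi$, we write, in mostly plus signature,
\be
ds^2=N^2dy^2+h_{\mu\nu}(dx^\mu+b^\mu dy)(dx^\nu+b^\nu dy),\qquad
K_{\mu\nu}=\frac{h'_{\mu\nu}-2\nabla_{(\mu}b_{\nu)}}{2N}.
\ee
The action on the interval $0\le y\le L$ is
\be \label{action}
S=\int d^4x\,dy\,N\sqrt{-h}\sum_{j+2l\le4}C_{jl}(y,N)\,O_{jl}
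+\sum_{i=0,L}\int d^4x\sqrt{-h}\left(-\lambda_i+\frac{r_i}2R\right).
\ee
Here $O_{jl}$ is the totally antisymmetrized product of $j$ factors of $K^\mu_\nu$ and $l$
factors of the Riemann tensor of $h_{\mu\nu}$. Thus $O_{00}=1$, $O_{10}=K$,
$O_{20}=K^2-K^\mu_\nu K^\nu_\mu$ and $O_{01}=R$. Since $(\nabla\phi)^2=\phi'^2/N^2$, the
$C_{jl}$ are arbitrary smooth functions of $\phi$ and $(\nabla\phi)^2$. The terms with $j+2l\le3$ are
the five dimensional counterparts of the Horndeski and beyond-Horndeski Lagrangians
\cite{glpv}. The Einstein and Gauss-Bonnet actions with their boundary terms are also of
this form \cite{tz}. For the moment $\phi$ is pinned to fixed values on the branes.

The background has $h_{\mu\nu}=a^2(y)\eta_{\mu\nu}$, $N=1$ and $b^\mu=0$. Let $H=a'/a$ and
\be
e^\mu_\nu=NK^\mu_\nu-H\delta^\mu_\nu,\qquad e=e^\mu_\mu,\qquad Q(e)=e^2-e^\mu_\nu e^\nu_\mu .
\ee
A trace of an antisymmetrized product is again such a product. Up to cubic terms the
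bulk integrand is therefore
\be
\sqrt{-h}\left[\ell_0+\ell_1e+\tfrac12\ell_2Q(e)+\tfrac12\ell_3R+\ell_4G^\mu_\nu e^\nu_\mu+\ell_5O_{02}\right],
\ee
where $\ell_j=\ell_j(y,N)$ and $G_{\mu\nu}$ is the Einstein tensor of the slice. Modulo four dimensional divergences we have
\be
\sqrt{-h}\,e=(\pr_y-4H)\sqrt{-h},\qquad
\sqrt{-h}\,G^\mu_\nu e^\nu_\mu=\left(H-\tfrac12\pr_y\right)(\sqrt{-h}R).
\ee
By the first identity, the background equations are
\be \label{bg}
\pr_N\ell_0=0,\qquad \ell_0=\ell_1'+4H\ell_1,\qquad \ell_1(0)=-\lambda_0,\qquad \ell_1(L)=\lambda_L ,
\ee
with everything evaluated at $N=1$. They make the $N=1$ parts of the first two terms cancel against the tensions. The last two
terms are already quadratic, so we may put $N=1$ in them. The $\ell_5$ term is then the Euler density of the slice and
drops out. By the second identity, the $\ell_4$ term shifts $\ell_3$, and replaces $r_0$ by $r_0+\ell_4(0)$ and $r_L$ by
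$r_L-\ell_4(L)$. From now on $r_i$ denotes the shifted values. With $n=N-1$ there remains
\be
S_2=\int d^4x\,dy\sqrt{-h}\left[\tfrac12\cG\,Q(e)+\tfrac12\cF R+\tfrac12\hG\,nR-3\Theta\,ne+\Sigma\,n^2\right]
+\sum_i\frac{r_i}2\int d^4x\sqrt{-h}R ,
\ee
\be
\cG=\ell_2,\quad \cF=\ell_3+\ell_4'+2H\ell_4,\quad \hG=\pr_N\ell_3,\quad
\Theta=-\tfrac13\pr_N\ell_1,\quad \Sigma=\tfrac12\pr_N^2\ell_0 .
\ee
Horndeski theories have $\hG=\cG$, as we verify after Eq.(\ref{jdef}). In general $\hG$ is an independent function.

Put $h_{\mu\nu}=a^2(\eta_{\mu\nu}+\gamma_{\mu\nu})$ and from now on move indices with $\eta_{\mu\nu}$, so that to
first order $e_{\mu\nu}=\frac12\gamma'_{\mu\nu}-\pr_{(\mu}b_{\nu)}$. Let
$R_1(\gamma)=\pr^\mu\pr^\nu\gamma_{\mu\nu}-\Box\gamma^\mu_\mu$ and $\cE(\gamma)$ be the first and second
order parts of $\sqrt{-g}R$ for $g=\eta+\gamma$. We also allow each brane to carry a finite set of scalars $\chi_i$, with
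the general two derivative quadratic action
\be \label{brane}
S_\chi=\frac32\sum_i\int d^4x\left[-\tfrac13\,c_i\!\cdot\!\chi_i\,R_1(\gamma)+\chi_i\!\cdot\! Z_i\Box\chi_i-\chi_i\!\cdot\! B_i\chi_i\right].
\ee
If $\phi$ is held by a brane potential instead of being pinned, the displacement of the brane from the surface of constant $\phi$
is one of the $\chi_i$. For a general bulk we take (\ref{brane}) as the definition of the brane dynamics.
For Einstein gravity we check it below against the junction conditions.

Define
\be
f=2a^2\cF,\qquad \rho_i=a^2r_i,\qquad d\mu=\left[f+2\rho_0\delta(y)+2\rho_L\delta(y-L)\right]dy,\qquad \Phi=\int d\mu ,
\ee
where each delta function has unit weight. The transverse traceless part of $\gamma_{\mu\nu}$ decouples, with Lagrangian
$-\frac1{16}\int(\pr_\lambda\gamma_{\mu\nu})^2d\mu-\frac18\int a^4\cG\,(\gamma'_{\mu\nu})^2dy$.
If $\cF$ or $\cG$ is negative somewhere, or some $r_i<0$, a profile concentrated there has a kinetic or mass term of the
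wrong sign. We therefore take $\cG,\cF>0$ and $r_i\ge0$, and introduce
\be \label{defs}
\alpha=\frac\Theta\cG,\qquad \beta=a^2\hG,\qquad
\cP=\frac23a^4\left(\frac{6\Theta^2}\cG-\Sigma\right),\qquad \cW=\alpha\beta'-\alpha'\beta-f\alpha^2 .
\ee
Since $Q(e-t\eta)=Q(e)-6te+12t^2$ for any function $t$, we have
\be \label{S2}
S_2=\int d^4x\left\{\int dy\left[\tfrac12a^4\cG\,Q(e-\alpha n\eta)+\tfrac12\beta nR_1(\gamma)-\tfrac32\cP n^2\right]
+\tfrac14\int\cE(\gamma)\,d\mu\right\}.
\ee

We now separate the scalars from the gravitons. This can be done without dividing by $\Box$ or by $\Theta$, so that neither massless
modes nor zeros of $\Theta$ need special treatment. Modulo divergences,
\bea \label{ids}
\cE(\tilde\gamma+2\sigma\eta)&=&\cE(\tilde\gamma)+2\sigma R_1(\tilde\gamma)-6\sigma\Box\sigma,\nno\\
R_1(\tilde\gamma+2\sigma\eta)&=&R_1(\tilde\gamma)-6\Box\sigma,\qquad
Q(e+\pr\pr g)=Q(e)-2gR_1(e).
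\eea
Given $n$ and $\chi_i$, define $\sigma(x,y)$ and $u(x,y)$ by
\bea
&&\sigma'=\alpha n,\qquad \int\sigma\,d\mu+\int\beta n\,dy-\sum_ic_i\!\cdot\!\chi_i=0, \label{sig}\\
&&u=c_0\!\cdot\!\chi_0-2\rho_0\sigma(0)-\int_0^y(f\sigma+\beta n)\,d\bar y . \label{udef}
\eea
The second condition in (\ref{sig}) fixes the integration constant in $\sigma$, because $\Phi>0$. It also gives
$u(L)=2\rho_L\sigma(L)-c_L\!\cdot\!\chi_L$. Substituting $\gamma=\tilde\gamma+2\sigma\eta$ turns $e-\alpha n\eta$ into
$\tilde e_{\mu\nu}=\frac12\tilde\gamma'_{\mu\nu}-\pr_{(\mu}b_{\nu)}$. The terms that mix $\tilde\gamma$ with the scalars are
\be
\frac12\int R_1(\tilde\gamma)\,(\sigma\,d\mu+\beta n\,dy)-\frac12\sum_ic_i\!\cdot\!\chi_i\,R_1(\tilde\gamma)\big|_i
=\frac12\int uR_1(\tilde\gamma')\,dy=\int uR_1(\tilde e)\,dy ,
\ee
where we integrated by parts in $y$ and used $R_1(\pr_{(\mu}b_{\nu)})=0$. By the last identity in (\ref{ids}) they are absorbed by the shift
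$\tilde b_\mu=b_\mu+\pr_\mu u/(a^4\cG)$. The change of variables is invertible, and it gives
\bea \label{split}
S_2+S_\chi&=&\int d^4x\left[\frac12\int a^4\cG\,Q\!\left(\tfrac12\tilde\gamma'-\pr\tilde b\right)dy+\frac14\int\cE(\tilde\gamma)\,d\mu\right]\nno\\
&&+\;\frac32\int d^4x\left[\cK(q,\Box q)-\cM(q,q)\right].
\eea
Here $q=(n,\chi_0,\chi_L)$, and the kinetic and mass forms are
\bea
\cK&=&-\int\sigma^2d\mu-2\int\beta n\sigma\,dy+\sum_i\left(2\sigma c_i\!\cdot\!\chi_i+\chi_i\!\cdot\! Z_i\chi_i\right), \label{K}\\
\cM&=&\int\cP n^2dy+\sum_i\chi_i\!\cdot\! B_i\chi_i . \label{M}
\eea

In the first line of (\ref{split}), $\tilde b_\mu$ is removed by a diffeomorphism along the slices. Expanding $\tilde\gamma$ in the eigenfunctions of
$\int a^4\cG\psi'^2dy$ relative to $\frac12\int\psi^2d\mu$ gives linearized Einstein gravity with
$M_{Pl}^2=\Phi/2$, and a tower of Fierz-Pauli gravitons of positive norm and positive squared mass.
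The background is thus \emph{stable}, meaning free of ghosts, tachyons and massless scalars, precisely
when $\cK\ge0$ and $\cM>0$. We call the maximal dimension of a subspace on which $\cK$ is negative definite the number of ghosts, $\cN_{gh}$.

The form $\cM$ is positive if $\cP>0$ and $B_i>0$. In that case $\cM$ is a scalar product. As $\sigma$ depends compactly on $n\in L^2$, the form
$\cK$ is represented by a compact self-adjoint operator. In an eigenbasis the scalar Lagrangian is
$\frac32\sum_kq_k(m_k^{-2}\Box-1)q_k$, where $m_k^{-2}$ are the eigenvalues and null vectors are auxiliary fields. No scalar is massless,
and each ghost has $m_k^2<0$ and grows exponentially in time.

To count the ghosts it is convenient to drop the second condition in (\ref{sig}), and to regard (\ref{K}) as a form on all
$(\sigma,n,\chi_i)$ with $\sigma'=\alpha n$. This adds one direction, $\sigma=1$ with $n=\chi_i=0$, which is the conformal mode of the massless graviton.
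It has $\cK=-\Phi<0$, and the dropped condition says exactly that $q$ is $\cK$-orthogonal to it. The enlarged form
therefore has $\cN_{gh}+1$ negative directions. Wherever $\alpha\ne0$ we put $\xi=\beta/\alpha$, and find
\be \label{key}
\xi'=f+\frac\cW{\alpha^2},\qquad -f\sigma^2-2\beta n\sigma=\frac\cW{\alpha^2}\,\sigma^2-(\xi\sigma^2)' .
\ee
If $\cW<0$ somewhere, then $\cW<0$ and $\alpha\neq0$ on some interval. Every nonzero $\sigma$ supported there has $\cK<0$, so there are infinitely many ghosts.

Suppose now that $\cW>0$ on $[0,L]$. By (\ref{defs}) the zeros of $\alpha$ and $\beta$ are simple and distinct. The function $\xi$ increases
between its poles, so its zeros and poles alternate. Let $\cN_0$ and $\cN_\infty$ be their numbers in $0<y<L$. These are the numbers of zeros of
$\hG$ and of $\Theta$. Assume first that $\alpha\ne0$ on both branes, and define the following forms on $(\sigma(i),\chi_i)$:
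\be \label{Mi}
\sM_0=\begin{pmatrix}\xi(0)-2\rho_0&c_0^T\\ c_0&Z_0\end{pmatrix},\qquad
\sM_L=\begin{pmatrix}-\xi(L)-2\rho_L&c_L^T\\ c_L&Z_L\end{pmatrix}.
\ee
We write $\ind$ for the number of negative eigenvalues, and claim that
\be \label{index}
\cN_{gh}+1=\cN_\infty+\ind\sM_0+\ind\sM_L .
\ee

For the upper bound, require $\sigma$ to vanish at each pole $y_*$. Then $\sigma=O(|y-y_*|^{3/2})$ by the Schwarz inequality, so $\xi\sigma^2\to0$
at the poles, and (\ref{key}) integrates to
\be
\cK=\int\frac{\cW}{\alpha^2}\,\sigma^2dy+\sM_0+\sM_L .
\ee
After $\ind\sM_0+\ind\sM_L$ further linear conditions this is non-negative. The number of negative directions is at most the total number of conditions imposed.

For the lower bound, let the zeros of $\xi$ divide $(0,L)$ into intervals $(y_k,y_{k+1})$. Take $\sigma$ equal to a constant $s_k$ on each interval,
with independent values on the two branes. Since $\alpha\neq0$ at all the jumps, they can be smoothed over a small width with $n=\sigma'/\alpha$.
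As the width goes to zero, a jump at $y$ contributes $-\xi(y)$ times the jump of $\sigma^2$, and
\be \label{steps}
\cK\to\sM_0+\sM_L+\sum_ks_k^2\left[\xi(y_{k+1})-\xi(y_k)-\int_{y_k}^{y_{k+1}}f\,dy\right].
\ee
Exactly $\cN_\infty$ of the intervals contain a pole. For each of them $\xi(y_k)\ge0\ge\xi(y_{k+1})$, so the bracket is negative. This gives a
negative definite subspace of the required dimension. Being finite dimensional, it stays negative definite for a small nonzero width. This proves (\ref{index}).

Let $\theta_0=1$ if $\xi<0$ just inside the left brane, let $\theta_L=1$ if $\xi>0$ just inside the right brane, and let them vanish otherwise.
The alternation of zeros and poles gives $\cN_\infty+\theta_0+\theta_L=\cN_0+1$. Hence
\be \label{count}
\cN_{gh}=\cN_0+\nu_0+\nu_L,\qquad \nu_i=\ind\sM_i-\theta_i\ \ge\ 0 .
\ee
The inequality holds because the first diagonal entry of $\sM_i$ is negative whenever $\theta_i=1$.

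If $\alpha$ vanishes on a brane, then $\theta_i=1$ and (\ref{count}) holds with $\nu_i=\ind Z_i$. To see this, impose $\sigma=0$ on that brane in the upper bound, together with
$\ind Z_i$ conditions on $\chi_i$. In the lower bound, place the outermost jump a small distance inside the brane. The first diagonal entry of $\sM_i$ tends to $-\infty$ with this distance,
so $\sM_i$ has at least $1+\ind Z_i$ negative eigenvalues.

We set aside as degenerate the backgrounds in which one of $\cG,\cF,\cP,\cW$ vanishes somewhere without being negative anywhere. For all others we have shown the following.

\emph{The background is stable if and only if}
\be \label{crit}
\cG,\ \cF,\ \cP,\ \cW>0,\qquad r_i\ge0,\qquad B_i>0,\qquad \nu_0=\nu_L=0,\qquad \hG\neq0\ \ \mbox{for}\ \ 0<y<L .
\ee
\emph{When the first three sets of conditions hold, there are exactly $\cN_0+\nu_0+\nu_L$ unstable modes, and each is both a ghost and a tachyon.}

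For a pinned scalar with $r_i=0$ and no brane fields, the number of unstable modes is simply the number of zeros of $\hG$. In Horndeski theories $\hG=\cG$
has none, and the local conditions are then sufficient. Zeros of $\Theta$ are harmless in themselves, as in cosmology \cite{gamma}.
With brane curvature terms, $\nu_0=1$ when $0\le\xi(0)<2\rho_0$ and $\nu_L=1$ when $0\le-\xi(L)<2\rho_L$. This generalizes the bound on the
infrared curvature term in the RS model \cite{dhr}. Stability also requires $\theta_0\theta_L=0$, by the alternation formula. In Einstein gravity $\theta_i=1$ means
$\lambda_i\ge0$, so this is the general form of the statement that one brane has negative tension.

The origin of the ghosts can be read off from (\ref{steps}). At a zero of $\hG$ the conformal factor can jump at no cost in $\cK$. The regions on the two sides then
each have a conformal mode of negative norm, and only one combination belongs to the massless graviton. A similar ghost is known in models with metastable
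gravitons \cite{prz}. In cosmology $y$ is time and there is no such eigenvalue problem.

This mechanism needs neither a single field nor a monotonic one, and we next use it to examine compactifications without branes.
First add any number of bulk scalars $\psi^I$, with a Lagrangian depending on $\phi$, $\psi^I$ and the inner products of their gradients.
Their background values contribute to $\ell_0$. The term linear in their perturbations is
$\sqrt{-h}\,[p_I(\pr_y-b^\mu\pr_\mu)\delta\psi^I+U_I\delta\psi^I]$, with background coefficients $p_I$ and $U_I$. After integration by parts and use of the background equations it becomes
$-\sqrt{-h}\,p_I\delta\psi^Ie$. All other new bulk terms contain only $n$ and $\delta\psi^I$, and are at most linear in $\Box$. The derivation of (\ref{split}) therefore
goes through with $\alpha n$ replaced by $t=\alpha n+p_I\delta\psi^I/(3\cG)$, and for $\delta\psi^I=0$ the form $\cK$ is still (\ref{K}).
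Step functions with jumps at zeros of $\hG$ where $\Theta\ne0$ give $\cK\to-\int\sigma^2d\mu$. On the interval, $\cN_0$ such zeros thus
produce at least $\cN_0$ ghosts, whatever scalars of this kind are added.

Next let $y$ be periodic, with no branes. The scalar $\phi$ may wind around the circle. We also allow $\phi'$ to have isolated zeros, provided the theory has covariant field
equations that are smooth there. In that case $\delta\phi$ must be kept. Away from the zeros it is restored, with $\zeta=\delta\phi/\phi'$, by
\be
\gamma\to\gamma-2H\zeta\eta,\qquad n\to n-\zeta',\qquad b_\mu\to b_\mu-a^{-2}\pr_\mu\zeta,\qquad \delta\psi^I\to\delta\psi^I-\psi'^I\zeta .
\ee
By (\ref{ids}) and one integration by parts in $y$, the action keeps the form (\ref{S2}), apart from terms in the scalars alone that are at most linear in $\Box$.
The function $t$ gains terms in $\zeta$ and $\zeta'$, and $\beta n$ is replaced by
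\be \label{jdef}
\beta n+(a^2\cG\zeta)'-\beta\zeta'-fH\zeta .
\ee
(The term $a^2(\cG-\hG)\zeta'$ multiplies $R_1$, so second order field equations require $\hG=\cG$.) The linearized equations have smooth coefficients,
so this structure extends across the zeros of $\phi'$ by continuity. The splitting applies again, and for $\delta\phi=\delta\psi^I=0$ we recover (\ref{K}).

Periodicity needs one modification. Put $\Delta=\oint t\,dy$ and $I=\oint dy/(a^4\cG)$, define $\sigma$ by $\sigma'=t-\Delta/(Ia^4\cG)$, and fix the constant in $u$ by
$\oint u\,dy/(a^4\cG)=0$. The Lagrangian in (\ref{split}) then acquires the terms $(3\Delta\,\pr^\mu V_\mu+6\Delta^2)/I$, where $V_\mu=\oint b_\mu dy$. The first line of (\ref{split})
contains $V_\mu$ only through a Maxwell term. Hence $\pr^\mu V_\mu$ is a Lagrange multiplier, which imposes $\Delta=0$ on modes with $\Box\neq0$, and we work with periodic
$\sigma$ obeying $\sigma'=t$. For a smooth orbifold $S^1/Z_2$ we keep only the even configurations. There $\Theta$ is odd and $\hG$ is even, and $V_\mu$ and $\Delta$ vanish identically.

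Assume that $\Theta$ is not identically zero and has no zero in common with $\hG$. Both properties are automatic if $\cW$ has no zeros. Suppose that there is no ghost.
By (\ref{key}) we then have $\xi'\ge f>0$ wherever $\alpha\ne0$. A periodic function cannot increase everywhere, so $\alpha$ has a zero. On a maximal interval with $\alpha\neq0$,
the function $\xi$ diverges at both ends, and so runs from $-\infty$ to $+\infty$. Thus $\beta$ changes sign, and being periodic it has a second zero. On the orbifold
we take this to be the mirror image of the first. Let $\sigma$ take two independent constant values on the two arcs between these zeros. Then
$\cK\to-\oint f\sigma^2dy$ is negative definite on a two dimensional space, and one direction survives the condition (\ref{sig}). This contradiction gives our second result.

\emph{Every smooth flat compactification on $S^1$ or $S^1/Z_2$ without branes in these theories, with $\cG,\cF>0$ and with any number of additional first derivative scalars, has a ghost,
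unless $\Theta\equiv0$ or $\Theta$ and $\hG$ have a common zero.}

The excepted cases are degenerate, since $\cW$ vanishes in them. They include the unwarped Kaluza-Klein circle with its massless radion. For a single winding scalar with
$\cP,\cW>0$, the proof of (\ref{index}) applies with the matrices $\sM_i$ omitted. The circle then carries exactly $\cN_0-1$ tachyonic ghosts, where
$\cN_0=\cN_\infty$ is even and at least two.

These instabilities cannot be detected from the local conditions. Take $a=1$ and
\be
\ell_0=\Sigma(N-1)^2,\quad \ell_1=-3\Theta(N-1),\quad \ell_2=M^3,\quad \ell_3=M^3+\hG(N-1),\quad \ell_4=\ell_5=0,
\ee
which solves (\ref{bg}) with $\lambda_i=0$. Choose $\Theta=-\epsilon M^3\sin\omega y$ and $\hG=M^3\cos\omega y$ with $0<2\epsilon<\omega$. Then
$\cW=\epsilon M^3(\omega-2\epsilon\sin^2\omega y)>0$, and $\Sigma$ can be chosen so that $\cP=\cW$. Short waves have positive energy and travel at the speed of light. Yet the
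orbifold of length $j\pi/\omega$ has exactly $j$ tachyonic ghosts, for any positive integer $j$.

We finally turn to Einstein gravity, $C_{20}=C_{01}=M^3/2$, with $C_{00}={\cal L}(\phi,v)$ and $v=\phi'/N$. Writing $J=-\pr_v{\cal L}$, we find
$\cG=\cF=\hG=M^3$, $\alpha=H$ and
\be \label{einst}
6M^3H^2={\cal L}+\phi'J,\qquad 3M^3H'=-\phi'J,\qquad \cW=\tfrac13a^2\phi'J,\qquad \cP=\tfrac13a^4\phi'^2\pr_vJ .
\ee
Let the branes have potentials $\lambda_i(\phi)$, and displacements $\zeta$. The junction conditions are
$3M^3K^\mu_\nu=\mp\lambda_i\delta^\mu_\nu$ and $J=\pm\pr_\phi\lambda_i$, with the upper sign at $y=0$. A scalar mode has $\tilde\gamma=\tilde b=0$, so that
$e_{\mu\nu}=Hn\eta_{\mu\nu}+\pr_\mu\pr_\nu u/(M^3a^4)$. The displacement adds $H'\zeta\delta^\mu_\nu-a^{-2}\pr^\mu\pr_\nu\zeta$ to $K^\mu_\nu$. The linearized conditions are therefore
\be
u=\beta\zeta,\qquad \cP n=\mp B_i\zeta,\qquad B_i=\tfrac13a^4\phi'^2\left(\pr_\phi^2\lambda_i\mp J'/\phi'\right).
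\ee
On the other hand, varying (\ref{split}) gives
\be \label{eom}
\cP n=-\Box(\alpha u+\beta\sigma),\qquad B_i\chi_i=\Box(c_i\sigma+Z_i\chi_i),
\ee
and (\ref{udef}) gives $u=\pm c_i\chi_i$ on the branes. The two descriptions agree for $\chi_i=\zeta$, $c_i=\pm\beta$ and $Z_i=\pm\alpha\beta$. A kinetic term for $\phi$ along the brane
adds a constant $z_i$ of the same sign to $Z_i$, so that $\sM_i=\pm\xi(\sigma+\alpha\zeta)^2+z_i\zeta^2$. Thus $\nu_i=1$ if $z_i<0$, and $\nu_i=0$ otherwise.
The criterion (\ref{crit}) becomes
\be
\phi'J>0,\qquad \pr_vJ>0,\qquad B_i>0,\qquad z_i\ge0 .
\ee
These are the conditions of \cite{ls,ol}, and they are met by a canonical scalar with steep enough brane potentials. The case left open in \cite{ol}, in which the brane mass and
kinetic parameters are both negative, contains a ghost.

For a tachyon-like field \cite{sen} we have ${\cal L}=-\Lambda-T(\phi)\sqrt{1+v^2}$, and (\ref{einst}) gives
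\be
6M^3H^2=-\Lambda-\frac T{\sqrt{1+\phi'^2}},\qquad \cW=\frac{a^2T\phi'^2}{3\sqrt{1+\phi'^2}},\qquad \cP=\frac{a^2\cW}{1+\phi'^2}.
\ee
The model of \cite{mss} has $\Lambda=0$. Then $T<0$ and $\cW<0$ wherever $H\phi'\ne0$, so its warped solutions with varying $\phi$ have infinitely many ghosts.
The defect is cured by $\Lambda=-6M^3k^2$ and $T>0$. With $a=e^{-A}$, $A(0)=0$ and a constant $w>0$, an exact solution is
\be
A''=w,\qquad A'=k\sin\vartheta,\qquad \vartheta=\sqrt{2w}\,\phi,\qquad
T=6M^3k\cos\vartheta\sqrt{k^2\cos^2\vartheta+w/2},
\ee
for which $\phi'^2=w/(2k^2\cos^2\vartheta)$. Pin $\vartheta$ to $\pi/6$ and $\pi/3$ on the two branes, with tensions $\lambda_i=\pm3M^3A'$. Then
\be
L=\frac{(\sqrt3-1)k}{2w},\qquad A(L)=\frac{k^2}{4w}.
\ee
All of (\ref{crit}) holds, and $w=k^2/148$ gives the warp factor $e^{-37}$.

The radion mass can be bounded as well. Consider any stable background with a pinned scalar and no brane fields, and let $\Phi_-(y)$ and $\Phi_+(y)$ be the $\mu$-measures
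of $[0,y]$ and $[y,L]$. For $n=\delta(y-\bar y)$, Eqs.(\ref{sig}) and (\ref{udef}) give $\sigma=-(\beta+\alpha\Phi_+)(\bar y)/\Phi$ and $u=-\sigma\Phi_-(y)$ when $y<\bar y$.
By (\ref{eom}), $\cK$ has the continuous symmetric kernel which equals $(\beta-\alpha\Phi_-)(y)\,(\beta+\alpha\Phi_+)(\bar y)/\Phi$ for $y\le\bar y$. Taking the trace, by Mercer's theorem,
\be
\sum_k\frac1{m_k^2}=\int_0^L\frac{(\beta-\alpha\Phi_-)(\beta+\alpha\Phi_+)}{\Phi\,\cP}\,dy .
\ee
In our example $0<\beta-\alpha\Phi_-\le M^3a^2+A'\Phi$ and $\beta+\alpha\Phi_+\le M^3a^2$. Also $\cP=M^3a^4w/(1+\phi'^2)$, $\phi'^2\le1/74$ and
$\Phi\ge M^3(1-e^{-2kL})/k$. The lightest scalar therefore obeys
\be
\frac1{m_r^2}\le\frac{75}{74\,w}\left[\frac{kL}{1-e^{-2kL}}+\frac{e^{74}-1}2\right],\qquad\mbox{so that}\qquad m_r>0.11\,k\,e^{-37}.
\ee

To summarize, the linear stability of a non-degenerate flat two-brane background with a monotonic scalar is decided by (\ref{crit}) for every action of the form (\ref{action}), (\ref{brane}), and its
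ghosts are counted by (\ref{count}). Canonical and tachyon-like scalars can both stabilize the hierarchy, the latter only with a negative bulk cosmological constant.
Going beyond Horndeski theory does not remove the need for branes. A smooth compact dimension that passes the local tests must contain zeros of $\hG$, and
these zeros make it unstable. Curved branes, degenerate backgrounds and nonlinear stability lie outside the present analysis.

\end{document}
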